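\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\bG{\mathbf{G}}
\def\bL{\mathbf{L}}
\def\bh{\mathbf{h}}
\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}
\def\bS{\mathbb{S}}
\def\bT{\mathbb{T}}
\def\E{\mathbb{E}}
\def\ii{\mathrm{i}}
\def\e{\varepsilon}
\def\supp{\operatorname{supp}}
\def\Rea{\operatorname{Re}}

\begin{document}

\title{Existence and non-uniqueness for the nonlinear stochastic wave equation with space-time homogeneous Gaussian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the stochastic wave equation on $\bR_+\times\bR^d$, $d\le 3$, with a multiplicative term $\sigma(u)\dot W$ understood in the Skorohod sense, where $W$ is a homogeneous Gaussian noise correlated in time as well as in space. We prove that this equation has a global adapted solution for every Lipschitz function $\sigma$, and that the solution is unique if and only if $\sigma$ is affine. When $\sigma$ is not affine, the solutions are dense, for locally uniform convergence in probability, among all adapted continuous random fields with the given initial value. Some of them have a density at every point of positive time. Others are almost surely rational at every point, even if $\sigma$ is smooth and bounded away from zero.
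\end{abstract}

\section{Introduction}

The subject of this article is the nonlinear stochastic wave equation in dimension $d\in\{1,2,3\}$:
\begin{equation}\label{wave}
\left\{\begin{array}{l}
\displaystyle\frac{\partial^2u}{\partial t^2}(t,x)=\Delta u(t,x)+\sigma(u(t,x))\dot W(t,x),\quad t>0,\ x\in\bR^d,\\[2ex]
\displaystyle u(0,x)=1,\qquad \frac{\partial u}{\partial t}(0,x)=0,\quad x\in\bR^d.
\end{array}\right.
\end{equation}
Here $\sigma$ is Lipschitz and $W$ is a centered Gaussian noise with covariance $\gamma(t-s)f(x-y)$. The kernels $\gamma$ and $f$ are non-negative, symmetric, locally integrable functions, and they are the Fourier transforms of tempered measures $\nu$ on $\bR$ and $\mu$ on $\bR^d$. Since $\gamma$ is a function, the noise is correlated in time and It\^o's theory is not available.

We determine for which $\sigma$ this equation has a solution and for which $\sigma$ the solution is unique. We also examine what the equation implies about the law of $u(t,x)$. The notion of solution is the one used for $\sigma(u)=u$ in \cite{BS17,BQS,BNQZ}. Let $G$ be the fundamental solution of the wave equation. For $d\le3$, $G(t,\cdot)$ is a non-negative measure of mass $t$, supported in $\{|x|\le t\}$, with Fourier transform $\sin(t|\xi|)/|\xi|$.

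\begin{definition}\label{def-sol}
{\rm A measurable random field $u$ with $u(0,\cdot)=1$ is a {\em solution} of \eqref{wave} if $\E|u(t,x)|^2$ is bounded on $[0,T]\times\bR^d$ for every $T$ and if, for all $t>0$ and $x\in\bR^d$, the integrand below is Skorohod integrable and
$$u(t,x)=1+\int_0^t\int_{\bR^d}G(t-s,x-y)\sigma(u(s,y))\,W(\delta s,\delta y)\quad\mbox{a.s.}$$}
\end{definition}

For noise which is white in time, \eqref{wave} has a unique adapted solution for every Lipschitz $\sigma$ under Dalang's condition $\int(1+|\xi|^2)^{-1}\mu(d\xi)<\infty$; see \cite{walsh86,dalang99}. If $\sigma$ is also smooth and bounded away from zero, then $u(t,x)$ has a density; see \cite{CN88,MS99,QS04,NQ07}.

For noise which is correlated in time, the theory rests on the Wiener chaos expansion, and is therefore confined to affine $\sigma$. Existence and uniqueness for $\sigma(u)=u$ were obtained in \cite{balan12,BS17}. Balan, Quer-Sardanyons and Song \cite{BQS} proved that, for $d=1$, the law of this solution is absolutely continuous on $\bR\setminus\{0\}$. Their result was extended to $d=2$ in \cite{BNQZ}, where the authors point out that no solution theory has been developed for Lipschitz $\sigma$. Recent work such as \cite{BCW,WXZ} also concerns the linear equation.

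The obstacle is that each step of Picard's iteration costs one Malliavin derivative. This is already so for ordinary Skorohod equations driven by a fractional Brownian motion. These were solved for linear diffusion coefficients in \cite{NT06,JM09}. For nonlinear ones, Hu \cite{hu18} constructed a solution up to a positive random time by the method of characteristics. The nonlinear wave equation with a pathwise integral, studied in \cite{QT07}, is a different equation.

We work under the following hypothesis.

\medskip
\noindent{\bf Assumption A.} (i) $\int_{\bR^d}(1+|\xi|^2)^{\kappa-1}\mu(d\xi)<\infty$ for some $\kappa\in(0,1)$.

(ii) $\gamma>0$ a.e. on $(0,2t_*)$ for some $t_*>0$.

(iii) The support of $\mu$ has positive Lebesgue measure.
\medskip

Condition (i) is slightly stronger than Dalang's, and it always holds if $d=1$. All the noises allowed in the main theorem of \cite{BQS} satisfy Assumption A. So does $\gamma(t)=|t|^{2H-2}$, $f(x)=|x|^{-\alpha}$, with $1/2<H<1$ and $0<\alpha<\min(2,d)$.

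A field $u$ is {\em adapted} if $u(t,x)$ is measurable with respect to the noise on $(0,t)\times\bR^d$. We say that $u$ {\em has all moments} if $\E|u(t,x)|^p$ is bounded on $[0,T]\times\bR^d$ for all $T$ and $p$. Our two results are the following.

\begin{theorem}\label{main1}
Under Assumption A, for every Lipschitz function $\sigma$, equation \eqref{wave} has an adapted solution which has all moments. The solution is unique if and only if $\sigma$ is affine.
\end{theorem}

\begin{theorem}\label{main2}
Suppose that Assumption A holds and that $\sigma$ is Lipschitz and not affine. Let $Y$ be any adapted field with continuous paths and $Y(0,\cdot)=1$. Let $A\subset\bR_+\times\bR^d$ be compact and let $\e>0$. Then \eqref{wave} has an adapted solution $u$, with continuous paths and all moments, such that
$$\bP\Big(\sup_A|u-Y|>\e\Big)\le\e .$$
In addition, we may impose either one of the following properties:
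\begin{itemize}
\item[(a)] the paths of $u$ are $C^\infty$ on $\{t>0\}$, and $u(t,x)$ has a density for all $t>0$, $x\in\bR^d$;
\item[(b)] $\bP(u(t,x)\in\mathbb{Q})=1$ for all $t\ge0$, $x\in\bR^d$.
\end{itemize}
\end{theorem}

Thus uniqueness in law fails, and it is not restored by adaptedness, by finiteness of moments or by smoothness of the paths. By (b), the absolute continuity theorem of \cite{BQS} does not extend to all solutions of the equation for any non-affine Lipschitz $\sigma$, not even for $\sigma(u)=2+\sin u$.

These results concern Definition \ref{def-sol}, which does not require Malliavin differentiability. Our construction does not provide it, and a variable $u(t,x)$ as in (b) cannot belong to $\mathbb{D}^{1,2}$ unless it is constant. We do not know whether the nonlinear equation has a differentiable solution, or whether some further condition selects a distinguished one.

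We now describe the method. Write $\cK w$ for the Skorohod convolution of $G$ with a field $w$. The equation consists of the linear relation $u=1+\cK w$ and the constraint $w=\sigma(u)$. We first relax the constraint and look for $(u,w)=P_{\varsigma(t)}(v,\sigma(v))$, where $P$ is the Ornstein--Uhlenbeck semigroup and $\varsigma$ is decreasing. The equation for $v$ can be solved by contraction, because the smoothing given up between two times pays for the lost derivative. By Mehler's formula, $(u,w)$ is an average of points of the graph of $\sigma$. We then show that the linear relation puts no restriction on rapid oscillations of $(u,w)$ as a function of $W(h)$, for suitable $h$ supported in the past. This is where the correlation in time is used. With these oscillations we replace the average by a sample, a little at a time, on events whose probabilities are summable.

The second step is a form of the convex integration of Nash and Gromov \cite{nash54,gromov86}. De Lellis and Sz\'ekelyhidi \cite{DS09} applied that method to fluids; see \cite{SW12} for the passage from measure-valued to exact solutions and \cite{BFH20,HZZ24} for stochastic equations. In those works the oscillations take place in the physical variables, whereas ours take place on the Wiener space. The corrections on small sets are in the spirit of \cite{alberti91}, and the decreasing regularization recalls the abstract Cauchy--Kovalevskaya theorem \cite{nishida77}.

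Section \ref{sec-prelim} collects notation and basic estimates. The oscillations are constructed in Section \ref{sec-osc}, and the regularized equation is solved in Section \ref{sec-reg}. Section \ref{sec-step} combines them into an inductive step, and Section \ref{sec-proof} contains the proofs of the theorems. Two auxiliary facts are proved in the appendices.

\section{The Skorohod convolution}\label{sec-prelim}

This section introduces the spaces of random fields that we use and the action of $\cK$ on them. We refer to \cite{nualart06} for Malliavin calculus. Assumption A is in force from now on.

Let $\bS=(0,\infty)\times\bR^d$. Its points are written $a=(t,x)$ and $b=(s,y)$. A set $A\subset(0,T]\times\bR^d$ is a {\em past set} if $b\in A$ whenever $a\in A$, $s>0$ and $|x-y|\le t-s$. We let $\cD_t=C_c^\infty((0,t)\times\bR^d)$, and $\cF_t$ is the $\sigma$-field generated by $\{W(h);h\in\cD_t\}$ and the null sets. Fields that are continuous in probability are always taken in a measurable version.

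The Hilbert space $\cH$ of the noise is the completion of the test functions under $\|h\|_\cH^2=\int|\cF h|^2d\nu\,d\mu$. It contains every finite, compactly supported measure for which this integral is finite. For a test function $h$, the function $h^\sharp=(\gamma\otimes f)*h$ is smooth and bounded, and $\langle h,g\rangle_\cH=\int h^\sharp\,dg$. Since $\gamma$ is locally integrable, for $g$ supported in $[0,T]\times\bR^d$,
\begin{equation}\label{H-bound}
\|g\|_\cH^2\le C_T\int_0^T\int_{\bR^d}|\cF g(s,\cdot)(\xi)|^2\mu(d\xi)\,ds .
\end{equation}

For a field $X$, let $G_aX$ be the random measure $X(s,y)G(t-s,x-dy)1_{(0,t)}(s)ds$. We denote its total mass by $(G*X)(a)$, and we set
$$\cK X(a)=\delta(G_aX),$$
where the Skorohod integral $\delta$ is extended linearly to complex integrands. If $p\ge2$, $t\le T$ and $\|X(s,y)\|_p\le\bar X(s)$ on the support of $G_a$, then
\begin{equation}\label{basic}
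\|G_aX\|_{L^p(\Omega;\cH)}^2\le C_T\int_0^t(t-s)^{2\kappa}\bar X(s)^2ds .
\end{equation}
Indeed, after convolution with a Gaussian kernel the covariance is a non-negative continuous function, so the inequalities of Minkowski and Cauchy--Schwarz reduce the claim to $X=\bar X$. Monotone convergence in the Fourier variables removes the kernel. For $X=\bar X$ we use \eqref{H-bound} and the bound $\int|\cF G(t,\cdot)|^2d\mu\le C_Tt^{2\kappa}$, which follows from Assumption A(i).

Let $J_n$ be the projection on the $n$-th Wiener chaos. Let $\cG$ be the space of complex random variables for which all the norms
$$\|F\|_{(\lambda)}=\sum_{n\ge0}\lambda^n\|J_nF\|_2,\qquad\lambda\ge1,$$
are finite (see \cite{PT95}). By hypercontractivity, $\cG$ is continuously embedded in every $L^p$. We let $\bG$ be the space of adapted fields which are continuous from $\bS$ to $\cG$ and vanish for small $t$. Convergence in $\bG$ means convergence in $\cG$, uniformly on bounded sets.

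A {\em simple field} is a finite sum of terms
$$\psi(t,x)\exp\Big(\ii\sum_{l=1}^n\lambda_l(t)W(k_l)\Big),$$
where $\psi\in C_c^\infty(\bS;\mathbb{C})$, the $\lambda_l$ are smooth and real, and $k_l\in\cD_t$ whenever $\psi(t,x)\ne0$. Simple fields are bounded, have smooth paths, and form an algebra contained in $\bG$. A field is {\em cylindrical} if, on each compact subset of $\bS$, it is a continuous function of $a$ and of the values at $a$ of finitely many simple fields. The following lemma is proved in Appendix \ref{app-approx}.

\begin{lemma}\label{approx}
Let $O\subset\bS$ be open and let $X$ be an adapted field vanishing outside a compact subset of $O$. There are simple fields $X_n$ supported in $O$, real if $X$ is real, such that:
\begin{itemize}
\item[(a)] $X_n\to X$ in $\bG$, if $X\in\bG$;
\item[(b)] $\sup_a\|X_n(a)-X(a)\|_p\to0$, if $X$ is continuous with values in $L^p$, $p<\infty$;
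\item[(c)] $X_n\to X$ uniformly on $\Omega\times\bS$, if $X$ is cylindrical;
\item[(d)] $\sup_a|X_n(a)-X(a)|\to0$ in probability, if $X$ has continuous paths.
\end{itemize}
\end{lemma}

\begin{lemma}\label{fast}
The operators $\cK$ and $G*$ are continuous on $\bG$. For $X\in\bG$, both $\cK(e^{\ii Nx_1}X)$ and $G*(e^{\ii Nx_1}X)$ tend to $0$ in $\bG$ as $|N|\to\infty$.
\end{lemma}

\begin{proof}
If $g$ belongs to the $n$-th $\cH$-valued chaos, then $\delta(g)$ belongs to $\cH_{n+1}$, the chaos of order $n+1$, and $\E|\delta(g)|^2\le(n+1)\E\|g\|_\cH^2$. By \eqref{basic}, for a past set $A$ and $a\in A$,
$$\|\cK X(a)\|_{(\lambda)}+\|(G*X)(a)\|_{(\lambda)}\le C\sup_{b\in A}\|X(b)\|_{(2\lambda)} .$$
Both operators preserve adaptedness. By this bound and a partition of unity, it remains to prove continuity in $a$ and the two limits when $X=\psi F$, with $\psi\in C_c^\infty(\bR^{1+d})$ and $F\in\cG$.

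The spatial Fourier transform of $G(t-s,x-\cdot)\psi(s,\cdot)$ is a convolution of $\cF\psi(s,\cdot)$ with a function bounded by $C/(1+|\xi|)$. It is therefore bounded by $C/(1+|\xi|)$, and it is continuous in $a$. By \eqref{H-bound}, $a\mapsto G_a\psi$ is continuous in $\cH$. Moreover, with $\mathbf{e}_1=(1,0,\dots,0)$,
$$|G*(e^{\ii Nx_1}\psi)|\le\frac C{|N|},\qquad \|G_a(e^{\ii Nx_1}\psi)\|_\cH^2\le C\,I(N\mathbf{e}_1),\qquad I(\xi'):=\int\frac{\mu(d\xi)}{1+|\xi-\xi'|^2}.$$
If $p_r$ is the Gaussian density of variance $r$, then $I$ is the Fourier transform of $f(x)\int_0^\infty e^{-r}p_{2r}(x)dr$. This function is non-negative, with integral $I(0)<\infty$. Hence $I$ vanishes at infinity.
\end{proof}

\section{Oscillations on the Wiener space}\label{sec-osc}

The goal of this section is to show that $\cK(e^{\ii W(h)}\beta)$ can be steered to any target by a uniformly small change of $\beta$.

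For a test function $h$ put
$$\cK_hX=\cK X-\ii\,G*(h^\sharp X).$$
The rule $\delta(Fg)=F\delta(g)-\langle DF,g\rangle_\cH$ gives, for simple $X$,
\begin{equation}\label{product}
\cK\big(e^{\ii W(h)}X\big)=e^{\ii W(h)}\cK_hX .
\end{equation}
A {\em box} is a set $O=(t_O,t_O')\times B$, where $B$ is an open ball and $0<t_O<t_O'<t_O+t_*$.

\begin{lemma}\label{runge}
For every closed ball $B$, the functions $f*g$, $g\in C_c^\infty(\bR^d)$, are dense in $C(B)$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a finite signed measure on $B$ which annihilates them. Then $\int\cF g\,\overline{\cF\Lambda}\,d\mu=0$ for all $g$, so the tempered measure $\overline{\cF\Lambda}\,\mu$ is zero. The real-analytic function $\cF\Lambda$ thus vanishes on $\supp\mu$. By Assumption A(iii), $\Lambda=0$.
\end{proof}

\begin{proposition}\label{osc}
Let $O$ be a box, and let $\alpha_j,\beta_j$, $1\le j\le L$, be simple fields supported in $O$.

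(a) Each $\alpha_j-\cK\beta_j$ is a limit in $\bG$ of fields $G*\zeta$, with $\zeta$ simple and supported in $O$.

(b) Let $\zeta_1,\dots,\zeta_L$ be simple fields supported in $O$, and let $\eta>0$. There are $h^N\in\cD_{t_O}$ and simple fields $\beta_j^N$ supported in $O$ such that, as $N\to\infty$:
\begin{itemize}
\item[(i)] $|\beta_j^N-\beta_j|\le\eta$ everywhere, for large $N$;
\item[(ii)] $\cK_{jh^N}\beta_j^N\to\cK\beta_j+G*\zeta_j$ in $\bG$;
\item[(iii)] $(h^N)^\sharp$ stays bounded on bounded sets, and $G*((h^N)^\sharp X)\to0$ in $\bG$ for all $X\in\bG$;
\item[(iv)] $\|h^N\|_\cH\to\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Extend all fields by zero to $t\le0$. Let $\varrho$ be a smooth probability density supported in a small ball close to the origin and contained in $\{t>0\}$. With $\Box=\partial_t^2-\Delta$ we have $\varrho=G*\Box\varrho$. Hence
$$\varrho*(\alpha_j-\cK\beta_j)=G*\zeta,\qquad\zeta(b)=(\Box\varrho*\alpha_j)(b)-\delta\big(\varrho(b-\cdot)\beta_j\big).$$
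The field $\zeta$ belongs to $\bG$. It has compact support in $O$ if the support of $\varrho$ is close enough to the origin. As this support shrinks, the left-hand side tends to $\alpha_j-\cK\beta_j$. We conclude by Lemma \ref{approx}(a).

(b) Take a non-zero $g_0\ge0$ in $C_c^\infty((\max(0,t_O-t_*),t_O))$. By Assumption A(ii), the smooth function $c=\gamma*g_0$ is strictly positive on $[t_O,t_O']$. By Lemma \ref{runge}, there is $g_N\in C_c^\infty(\bR^d)$ such that $m_N=f*g_N$ satisfies
$$|m_N(x)-\sqrt2\cos Nx_1|\le1/N\quad\mbox{for }|x|\le N .$$
For a constant $M>0$, set
$$h^N=M\,g_0\otimes g_N,\qquad\beta_j^N=\beta_j+\frac{\ii}{jM}\,\frac{m_N}{c}\,\zeta_j .$$
We fix $M$ so large that (i) holds. Since $(h^N)^\sharp=Mc\,m_N$, Lemma \ref{fast} gives (iii). Next,
$$\cK_{jh^N}\beta_j^N=\cK\beta_j+\frac{\ii}{jM}\cK\Big(\frac{m_N\zeta_j}{c}\Big)-\ii jM\,G*(c\,m_N\beta_j)+G*(m_N^2\zeta_j).$$
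On bounded sets, $m_N^2=1+\cos2Nx_1+O(1/N)$. So (ii) also follows from Lemma \ref{fast}.

Finally, let $\psi\ge0$ be a non-zero element of $C_c^\infty(O)$. Then $\langle h^N,\psi\cos Nx_1\rangle_\cH$ tends to $2^{-1/2}M\int c\psi>0$. On the other hand, $\|\psi\cos Nx_1\|^2_\cH\le CI(N\mathbf{e}_1)\to0$ by \eqref{H-bound}. This proves (iv).
\end{proof}

We record two consequences of (iv). For $j\ne0$, $e^{\ii jW(h^N)}\to0$ weakly in $L^2(\Omega)$, since its expectation against each $e^{\ii W(k)}$ tends to zero. Also, for large $N$, the density of $W(h^N)$ modulo $2\pi$ is at most twice the uniform density.

\section{The regularized equation}\label{sec-reg}

In this section we solve a regularized version of \eqref{wave}. In it, the phases $W(h)$ of the oscillations already introduced are treated as independent angles.

A {\em frame} is a finite, possibly empty, list $\bh=((t_1,h_1),\dots,(t_n,h_n))$ with $t_l>0$ and $h_l\in\cD_{t_l}$. Given a frame, we enlarge the probability space to $\Omega\times\bT^n$, $\bT=\bR/2\pi\mathbb{Z}$, by adding independent uniform angles $\theta_1,\dots,\theta_n$. The angle $\theta_l$ is included in the filtration at all times $t>t_l$. We write $\partial_l=\partial/\partial\theta_l$.

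Let $\bL(\bh)$ be the space of adapted fields on $\Omega\times\bT^n$ which are continuous from $\bS$ to every $L^p$, $p<\infty$, and satisfy
$$\|X\|_{A,p}:=\sup_{a\in A}\|X(a)\|_p<\infty$$
for all past sets $A$. A {\em simple field in the frame} is an adapted finite sum of products of simple fields and characters of $\bT^n$. Lemma \ref{approx}(b) holds in this setting, with the same proof.

Let $(P_r)_{r\ge0}$ be the Ornstein--Uhlenbeck semigroup of $W$, and let $\varsigma(t)=e^{-t}$. Define
$$\Pi X(a)=P_{\varsigma(t)}\prod_{l=1}^ne^{(l+\varsigma(t))\partial_l^2}X(a),\qquad [X](a)=\Pi X(a)\big|_{\theta_1=W(h_1),\dots,\theta_n=W(h_n)} .$$
We have $P_re^{\ii W(k)}=\exp(-\frac12(1-e^{-2r})\|k\|_\cH^2)\,e^{\ii e^{-r}W(k)}$. Hence $\Pi$ is a bijection on the simple fields in the frame, and $[X]$ is a simple field if $X$ is simple in the frame. The map $X\mapsto[X]$ is linear and positive, fixes constants, preserves adaptedness and commutes with deterministic factors. The kernel of $\prod_le^{(l+\varsigma(t))\partial_l^2}$ with respect to the uniform law is bounded by $C_0=\prod_{l\ge1}(1+2\sum_{j\ge1}e^{-lj^2})<\infty$. By Jensen's inequality,
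\begin{equation}\label{bracket}
\|[X](a)\|_p^p\le C_0\|X(a)\|_p^p,\qquad p\ge1 .
\end{equation}
The constant $C_0$ does not depend on the frame.

For $s<t$ put $X_t(b)=P_r\prod_le^{r\partial_l^2}X(b)$ with $r=\varsigma(s)-\varsigma(t)>0$. Define
$$\cL X(a)=e^{\varsigma(t)}\delta(G_aX_t)-\sum_{l=1}^n\big(G*(h_l^\sharp\,\partial_lX_t)\big)(a).$$
Since $\delta P_r=e^rP_r\delta$, for simple $X$ we have
\begin{equation}\label{conj}
\Pi\cL X=\cK\Pi X-\sum_{l=1}^nG*(h_l^\sharp\,\partial_l\Pi X).
\end{equation}

\begin{lemma}\label{L-lemma}
Let $A\subset(0,T]\times\bR^d$ be a past set, $p\ge2$ and $\lambda\ge1$. For $X\in\bL(\bh)$ and $a\in A$,
\begin{equation}\label{L-bound}
\|\cL X(a)\|_p\le C\min(t,1/\lambda)^\kappa\,e^{\lambda t}\sup_{b\in A}e^{-\lambda s}\|X(b)\|_p ,
\end{equation}
where $C$ depends on the frame only through $\sum_l\sup_A|h_l^\sharp|$. Moreover, $\cL X\in\bL(\bh)$, $G_a[X]$ is Skorohod integrable, and
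\begin{equation}\label{intertwine}
\cK[X]=[\cL X].
\end{equation}
\end{lemma}

\begin{proof}
We may assume that the supremum in \eqref{L-bound} equals $1$. Let $r_j=2^{-j}t$ and $I_j=\{s;\,r_{j+1}<t-s\le r_j\}$, $j\ge0$. On $I_j$ we have $\varsigma(s)-\varsigma(t)\ge e^{-T}r_{j+1}$. So there $X_t=P_{e^{-T}r_{j+1}}X'$, with $\|X'(b)\|_p\le\|X(b)\|_p$. By Lemma \ref{OU} (Appendix \ref{app-OU}) and \eqref{basic},
$$\|\delta(1_{I_j}G_aX_t)\|_p\le Cr_j^{-1/2}\,r_j^{1/2+\kappa}\,e^{\lambda(t-r_{j+1})} .$$
The sum over $j$ is at most $C\min(t,1/\lambda)^\kappa e^{\lambda t}$. Next, $\|\partial_lX_t(b)\|_p\le C(t-s)^{-1/2}\|X(b)\|_p$, and $G(t-s,\cdot)$ has mass $t-s$. So the other terms of $\cL X$ obey the same bound. This proves \eqref{L-bound}.

For simple $X$, the continuity of $\cL X$ follows from \eqref{conj} and Lemma \ref{fast}, and \eqref{intertwine} follows from \eqref{conj} and \eqref{product}. For general $X$, the part of $X$ in $\{s\le\e\}$ contributes $O(\sqrt\e)$ to $\cL X(a)$ and to $G_a[X]$, locally uniformly in $a\in\bS$, by the same estimates. The remaining part is a locally uniform limit of simple fields. We conclude by \eqref{bracket}, \eqref{L-bound} and the closedness of $\delta$.
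\end{proof}

A {\em weight} is a smooth function $\tau:\bS\to(0,1/4]$ such that $\tau/\min(t,1)^\kappa$ is bounded above and below by positive constants. By \eqref{L-bound}, $\tau^{-1}\cL X\in\bL(\bh)$ for all $X\in\bL(\bh)$.

\begin{proposition}\label{picard}
Let $\tau$ be a weight and let $F$ be a real field with $F/\tau\in\bL(\bh)$. The equation
\begin{equation}\label{reg-eq}
\tau v-\cL(\tau\sigma(v))=F
\end{equation}
has a unique real solution $v\in\bL(\bh)$. If $\bar v\in\bL(\bh)$ is real and $\mathcal{E}=\tau\bar v-\cL(\tau\sigma(\bar v))-F$ is its residual, then for every past set $A$ and $p\ge2$,
\begin{equation}\label{stab}
\|v-\bar v\|_{A,p}\le C\|\mathcal{E}/\tau\|_{A,p}.
\end{equation}
The constant does not depend on $F$ or $\bar v$, and depends on the frame only through $\sum_l\sup_A|h_l^\sharp|$.
\end{proposition}

\begin{proof}
We have $\tau(b)\le C\tau(a)$ for $s\le t$. Apply \eqref{L-bound} on the smallest past set containing $a$. It shows that $v\mapsto\tau^{-1}(F+\cL(\tau\sigma(v)))$ has Lipschitz constant at most $C\lambda^{-\kappa}$ for the seminorm $\sup_Ae^{-\lambda t}\|v(a)\|_p$. For large $\lambda$ this is at most $1/2$. The Picard iterates therefore converge for all $A$ and $p$, and \eqref{stab} follows.
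\end{proof}

\section{The inductive step}\label{sec-step}

Here we define subsolutions and show how to move one of them closer to the graph of $\sigma$. Throughout the section, $\sigma$ is Lipschitz and not affine.

Let $\Gamma(r)=(r,\sigma(r))$. Fix three non-collinear points of the graph of $\sigma$, and a closed disc of center $z_*$ and radius $2\rho>0$ contained in the triangle that they span. Fix also a continuous function $S:\bR\to\bR$ with $|S(r)-r|\le1$ and $S(1)=1$, and put $\Gamma_S=\Gamma\circ S$. The function $S$ will be the identity, except in the proof of Theorem \ref{main2}(b).

\begin{definition}
{\rm A {\em subsolution} consists of a frame $\bh$, a weight $\tau$, a real field $v\in\bL(\bh)$, a bounded real cylindrical field $q$ with smooth paths on $\bS$, and an $\bR^2$-valued cylindrical field $Z$ with $|Z-z_*|\le\rho$, such that the pair
\begin{equation}\label{pair}
(u,w)=(1-2\tau)\Gamma_S(q)+\tau Z+\tau[\Gamma(v)]
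\end{equation}
satisfies $u=1+\cK w$ on $\bS$.}
\end{definition}

The first term of \eqref{pair} will converge to the solution. The second absorbs errors which are uniformly small, and the third absorbs unbounded errors.

\begin{proposition}\label{step}
Let $\eta>0$ and let $(\bh,\tau,v,q,Z)$ be a subsolution with $|Z-z_*|\le\rho-\eta$. Let $O$ be a box and let $\varphi\in C_c^\infty(O)$ satisfy $0\le\varphi<\tau$. Let $T>0$ and let $p\ge2$ be an integer. There is a subsolution $(\bh',\tau',v',q',Z')$, with $\tau'=\tau-\varphi$ and with $\bh'$ extending $\bh$ by one entry, such that:
\begin{itemize}
\item[(a)] $|Z'-Z|\le\eta$, and $\|v'(a)-v(a)\|_p\le\eta$ for $t\le T$;
\item[(b)] $q'=q$ outside $\supp\varphi$, and $\bP(q'\ne q\mbox{ somewhere on }A)\le8\sup_A\varphi$ for every $A\subset\bS$;
\item[(c)] for all $a$ and $m=1,\dots,p$, with $C_m$ depending only on $m$ and the triangle,
$$\E|q'(a)|^m\le\E|q(a)|^m+C_m\varphi(a)\big(1+\|v(a)\|_m^m\big)+\eta ;$$
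\item[(d)] $\bP(q'(a)\ne q(a),\,q'(a)\in\mathcal{N})=0$ for every $a$ and every Lebesgue null set $\mathcal{N}$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume that $T\ge t_O'$. Let $D$ be the set of $a$ such that $|x-y|\le t-s$ for some $b\in\overline O$. Let $A^*$ be a bounded past set containing $D\cap\{t\le T\}$. Let $\eta'\in(0,\min(1,\rho))$ be a small number. Below, $C$ and the constants in $O(\eta')$ do not depend on $\eta'$ or on the objects that we choose. Note that $\tau'$ is a weight, so it is bounded below on $\{t\ge t_O\}$.

\medskip
{\em Step 1. (Finitely many values.)} By Lemma \ref{approx}(b), there is a real simple field $\hat v$ in the frame $\bh$ with $\|\hat v-v\|_p\le\eta'$ on $\supp\varphi$. Let $R>\sup|\hat v|$. Let $(B_l)$ be a Bernstein basis of $[-R,R]$, with nodes $(r_l)$. We take its degree so large that, for $|r|\le R$ and $m\le p$,
\begin{equation}\label{bern}
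\Big|\sum_lB_l(r)\Gamma(r_l)-\Gamma(r)\Big|\le\eta',\qquad\sum_lB_l(r)|r_l|^m\le|r|^m+1 .
\end{equation}
Put $\hat\Gamma=\sum_lB_l(\hat v)\Gamma(r_l)$. Then $\|\hat\Gamma-\Gamma(v)\|_p\le C\eta'$ on $\supp\varphi$.

By Lemma \ref{approx}(c), there is a pair $\hat Z$ of real simple fields with $|\hat Z-Z|\le\eta'$ on $\supp\varphi$. Its barycentric coordinates in our triangle are non-negative there. Append the abscissas of the three vertices to the list $(r_l)$. Let $(\omega_l)$ be the list formed by the fields $\frac12[B_l(\hat v)]$ and by the halves of these barycentric coordinates. Each $\omega_l$ is a constant plus a real simple field, and on $\supp\varphi$,
\begin{equation}\label{weights}
\omega_l\ge0,\qquad\sum_l\omega_l=1,\qquad\sum_l\omega_l\Gamma(r_l)=\tfrac12\big(\hat Z+[\hat\Gamma]\big).
\end{equation}

{\em Step 2. (A periodic profile.)} Choose $\bar r_l$ with $S(\bar r_l)=r_l$, so that $|\bar r_l-r_l|\le1$. Set
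$$\mathfrak{r}=\frac{2\varphi}{1-2\tau'},\qquad c_0=0,\qquad c_l=\mathfrak{r}\,(\omega_1+\dots+\omega_l).$$
Then $\mathfrak{r}\le\min(4\varphi,1/2)$ and $(1-2\tau')(1-\mathfrak{r})=1-2\tau$. Let $\chi:\bR\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $\e_1>0$ and $\theta\in[0,2\pi)$, define
\begin{align*}
\psi_l(a,\theta)&=\chi\Big(\frac{\theta/2\pi-c_{l-1}(a)}{\e_1}\Big)\,\chi\Big(\frac{c_l(a)-\theta/2\pi}{\e_1}\Big),\\
Q(a,\theta)&=q(a)+\sum_l\psi_l(a,\theta)\big(\bar r_l-q(a)\big).
\end{align*}
The $\psi_l$ are smooth on $\bS\times\bT$, have disjoint supports, and vanish when $\theta/2\pi\ge\mathfrak{r}(a)$. For $\e_1$ small, the mean of $\Gamma_S(Q(a,\cdot))$ over $\bT$ is uniformly within $\eta'$ of $(1-\mathfrak{r})\Gamma_S(q)+\mathfrak{r}\sum_l\omega_l\Gamma(r_l)$.

The difference between $\Gamma_S(Q)$ and its mean vanishes outside $\supp\varphi$. It is a continuous function of $a$, $\theta$ and finitely many simple fields. By Fej\'er's theorem, Lemma \ref{approx}(c) and \eqref{weights}, there are simple fields $\alpha_j,\beta_j$ supported in $O$ such that
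\begin{equation}\label{loop}
(1-2\tau')\Gamma_S(Q(\cdot,\theta))=(1-2\tau)\Gamma_S(q)+\varphi Z+\varphi[\hat\Gamma]+\Rea\sum_{j=1}^Le^{\ii j\theta}(\alpha_j,\beta_j)+O(\eta').
\end{equation}
The error is uniform on $\Omega\times\bS\times\bT$ and vanishes outside $O$.

\medskip
{\em Step 3. (The field $v'$.)} We append to $\bh$ an entry $(t_O,h)$ and call the new angle $\theta$. The operator $\Pi$ of the extended frame does not depend on $h$. Let $\cL^h$ be the corresponding operator $\cL$. On fields which do not depend on $\theta$, it coincides with the operator $\cL$ of the frame $\bh$.

For $X\in\bG$ vanishing on $\{t\le t_O\}$, put $\Lambda_jX=\Pi^{-1}(e^{\ii j\theta}X)$. This operator multiplies the $n$-th chaos by $e^{\ii j\theta}e^{n\varsigma(t)}$ and by a bounded function of $t$. So it is continuous from $\bG$ to the seminorm $\|\cdot\|_{A^*,p}$. By \eqref{conj}, for simple $X$,
\begin{equation}\label{Lambda}
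\cL^h\Lambda_jX=\Lambda_j\cK_{jh}X .
\end{equation}
Given $h$ and a pair $\Xi=(\Xi_1,\Xi_2)$ of real fields in the extended frame, vanishing for $t\le t_O$, consider the following instance of \eqref{reg-eq}:
\begin{equation}\label{new-eq}
\tau'v'-\cL^h(\tau'\sigma(v'))=\tau v-\cL(\tau\sigma(v))-\Xi_1+\cL^h\Xi_2 .
\end{equation}
We solve it twice.

First take $h=0$ and
$$\Xi^0=\varphi\hat\Gamma+\Rea\sum_j\Lambda_j(\alpha_j-G*\zeta_j,\ \beta_j),$$
with $\zeta_j$ simple and supported in $O$. Call the solution $v^0$. By \eqref{Lambda}, the residual of $v$ in this equation is
$$\varphi(\hat\Gamma_1-v)-\cL\big(\varphi(\hat\Gamma_2-\sigma(v))\big)+\Rea\sum_j\Lambda_j\big(\alpha_j-\cK\beta_j-G*\zeta_j\big).$$
It vanishes for $t\le t_O$. By Step 1 and Proposition \ref{osc}(a), we can choose the $\zeta_j$ so that it is $O(\eta')$ for $\|\cdot\|_{A^*,p}$. Then \eqref{stab} gives $\|v^0-v\|_{A^*,p}\le C\eta'$.

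Now let $h^N$ and $\beta_j^N$ be given by Proposition \ref{osc}(b) for these $\zeta_j$, with $|\beta_j^N-\beta_j|\le\eta'/L$. Take $h=h^N$ and
$$\Xi^N=\varphi\hat\Gamma+\Rea\sum_j\Lambda_j(\alpha_j,\beta_j^N).$$
Call the solution $v^N$. The residual of $v^0$ in this equation is
$$(\cL^0-\cL^{h^N})(\tau'\sigma(v^0))+\Rea\sum_j\Lambda_j\big(\cK\beta_j+G*\zeta_j-\cK_{jh^N}\beta_j^N\big),$$
and it also vanishes for $t\le t_O$. The sum tends to $0$ for $\|\cdot\|_{A^*,p}$ by Proposition \ref{osc}(b)(ii). The operators $\cL^0-\cL^{h^N}$ are uniformly bounded for this seminorm, and they tend to $0$ on simple fields, by (iii) and \eqref{conj}. They annihilate fields which do not depend on $\theta$, in particular any part of $\tau'\sigma(v^0)$ supported in $\{t\le t_O\}$. By Lemma \ref{approx}(b), the first term tends to $0$ as well.

By (iii), the constant in \eqref{stab} is bounded as $N\to\infty$. Hence $\|v^N-v^0\|_{A^*,p}\le\eta'$ for large $N$. Finally, the residual of $v$ in the equation for $v^N$ vanishes outside $D$. Since $\{t\le T\}\setminus D$ is a past set, \eqref{stab} gives $v^N=v$ there. Therefore, for large $N$,
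\begin{equation}\label{v-close}
\|v^N(a)-v(a)\|_p\le C\eta'\quad\mbox{for all }t\le T,\ x\in\bR^d .
\end{equation}

{\em Step 4. (The fields $q'$ and $Z'$.)} Fix a large $N$. Put $h=h^N$, $v'=v^N$ and $\bh'=(\bh,(t_O,h))$. From now on $[\,\cdot\,]$ refers to $\bh'$; it is unchanged on fields which do not depend on $\theta$.

On $\supp\varphi$, the fields $q$ and $\psi_l(\cdot,W(h))$ are functions of finitely many variables $W(k')$. By Assumption A, $\cD_{t_O}$ spans an infinite-dimensional subspace of $\cH$. So we can choose $k\in\cD_{t_O}$, of norm one, orthogonal to all these $k'$. For $\e_2\in(0,1)$, set
$$q'(a)=Q(a,W(h))+\e_2\cos W(k)\sum_l\psi_l(a,W(h)).$$
This field is bounded and cylindrical, with smooth paths. We take $\e_2$ so small that $|\Gamma_S(q')-\Gamma_S(Q(\cdot,W(h)))|\le\eta'$. Define the cylindrical field $Z'$ by
$$(1-2\tau')\Gamma_S(q')+\tau'Z'=(1-2\tau)\Gamma_S(q)+\tau Z+[\Xi^N].$$
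We have $[\Xi^N]=\varphi[\hat\Gamma]+\Rea\sum_je^{\ii jW(h)}(\alpha_j,\beta_j^N)$. Comparison with \eqref{loop} shows that $\tau'(Z'-Z)$ is $O(\eta')$ and vanishes outside $O$. Together with \eqref{v-close}, this gives (a) if $\eta'$ is small enough.

The pair \eqref{pair} associated with the new objects is
$$(u',w')=(u,w)+\big[\Xi^N+\tau'\Gamma(v')-\tau\Gamma(v)\big].$$
Applying $[\,\cdot\,]$ to \eqref{new-eq} and using \eqref{intertwine}, we get $u'-u=\cK(w'-w)$. So we have constructed a subsolution.

\medskip
{\em Step 5. (Properties (b)--(d).)} If $q'(a)\ne q(a)$, then the fractional part of $W(h)/2\pi$ is less than $\mathfrak{r}(a)\le4\varphi(a)$. For large $N$ this fractional part has density at most $2$, which gives (b).

By convexity,
$$|q'(a)|^m\le|q(a)|^m+\sum_l\psi_l(a,W(h))(|r_l|+2)^m .$$
We can approximate $\psi_l(a,\cdot)$ uniformly by trigonometric polynomials whose coefficients range over compact subsets of $L^2(\Omega)$ as $a$ varies. Since $e^{\ii jW(h^N)}\to0$ weakly for $j\neq0$, it follows that, uniformly in $a$,
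$$\lim_{N\to\infty}\E\,\psi_l(a,W(h^N))=\E\int_0^{2\pi}\psi_l(a,\theta)\frac{d\theta}{2\pi}\le4\varphi(a)\,\E\,\omega_l(a).$$
By \eqref{bern} and \eqref{bracket}, $\sum_l\E\,\omega_l(a)(|r_l|+2)^m\le C_m(1+\|v(a)\|_m^m)$ on $\supp\varphi$. So (c) holds for large $N$.

Finally, $W(k)$ is independent of $q(a)$ and of the $\psi_l(a,W(h))$ when $a\in\supp\varphi$. Given these variables, either $q'(a)=q(a)$, or $q'(a)$ is a non-constant affine function of $\cos W(k)$. This proves (d).
\end{proof}

\section{Proofs of Theorems \ref{main1} and \ref{main2}}\label{sec-proof}

We now construct a first subsolution, iterate Proposition \ref{step} and pass to the limit.

\medskip
\noindent{\bf Proof of Theorem \ref{main2}.} We may assume that $\e<1$. For (a), let $S$ be the identity. For (b), fix an integer $n_0\ge3/\e$ and let
$$S(r)=\frac{\lfloor n_0r\rfloor+\mathfrak{c}(n_0r-\lfloor n_0r\rfloor)}{n_0},$$
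where $\mathfrak{c}$ is the Cantor function. In both cases $|S(r)-r|\le\e/3$. In the second case $S(r)$ is rational for almost every $r$.

\medskip
{\em Step 1. (The weights.)} Let $(\chi_l)$ be a locally finite smooth partition of unity of $\bS$, with each $\chi_l$ compactly supported in a box. We take a product of a partition in space and a partition in time, the latter being dyadic near $t=0$. Then $\sum_l\sup_{A'}t^\kappa\chi_l<\infty$ for every bounded $A'\subset\bS$. For $\e_0\in(0,1/4]$, let
$$\tau_0=\e_0\Big(\frac t{1+t}\Big)^\kappa .$$
Enumerate the functions $2^{-j}\tau_0\chi_l$, $j\ge1$, as a sequence $(\varphi_n)_{n\ge1}$, and put $\tau_n=\tau_0-\varphi_1-\dots-\varphi_n$. Each $\tau_n$ is a weight, $\sum_n\varphi_n=\tau_0$, and
\begin{equation}\label{summable}
\sum_n\sup_{A'}\varphi_n\le C_{A'}\,\e_0\quad\mbox{for every bounded }A'\subset\bS .
\end{equation}
In particular, $\tau_n\to0$ uniformly on bounded sets. We fix $\e_0$ so that $8C_{A\cap\bS}\,\e_0\le\e/2$.

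\medskip
{\em Step 2. (The first subsolution.)} Multiply $Y-1$ by a cutoff function and apply Lemma \ref{approx}(d). We obtain a field $q^*$, equal to $1$ plus a real simple field, such that
$$\bP\Big(\sup_A|q^*-Y|>\e/3\Big)\le\e/2 .$$
Choose successively orthonormal $k_l\in\cD_{2^{-l}}$, $l\ge0$, orthogonal to the test functions occurring in $q^*$. Let $\lambda_l(t)$ be smooth, non-negative and bounded. We require $\lambda_l$ to be positive exactly on $(2^{-l},2^{-l+2})$ for $l\ge1$, and $\lambda_0$ exactly on $(1,\infty)$. Set
$$q_0=q^*+\sum_{l\ge0}\lambda_l(t)\cos W(k_l).$$
The sum is locally finite on $\bS$. So $q_0$ is cylindrical with smooth paths, and $q_0(a)$ has a density for each $a\in\bS$. We take the $\lambda_l$ so small that
$$|q_0-q^*|\le\min(\e/3,t),\qquad|\Gamma_S(q_0)-\Gamma_S(q^*)|\le\rho\tau_0/4 .$$

The field $(1-2\tau_0)(\Gamma_S(q^*)-\Gamma(1))$ is cylindrical with compact support in $\bS$. By Lemma \ref{approx}(c), there is a pair $V^*$ of real simple fields within $\rho\tau_0/4$ of it. Put
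$$V=(1-2\tau_0)\Gamma(1)+\tau_0z_*+V^*,$$
and define $Z_0$ by $V=(1-2\tau_0)\Gamma_S(q_0)+\tau_0Z_0$. Then $|Z_0-z_*|\le\rho/2$.

In the empty frame, let $\widetilde V=\Pi^{-1}V$. It is the sum of the deterministic part of $V$ and a pair of simple fields. Hence $F=1-\widetilde V_1+\cL\widetilde V_2$ satisfies $F/\tau_0\in\bL(\emptyset)$. Let $v_0$ solve \eqref{reg-eq} with this $F$ and with $\tau=\tau_0$. By \eqref{intertwine}, the pair $V+\tau_0[\Gamma(v_0)]$ satisfies $u=1+\cK w$. So $(\emptyset,\tau_0,v_0,q_0,Z_0)$ is a subsolution.

\medskip
{\em Step 3. (The iteration.)} For $n\ge1$, apply Proposition \ref{step} with $\varphi=\varphi_n$, $T=p=n+1$ and $\eta=2^{-n}\min(\rho/2,1)$. We obtain subsolutions $(\bh_n,\tau_n,v_n,q_n,Z_n)$, with associated pairs $(u_n,w_n)$. By property (a), $\|v_n(a)\|_m$ is bounded uniformly in $n$, $t\le T$ and $x$, for all $m$ and $T$. By (c) and $\sum_n\varphi_n\le1$, the same is true of $\|q_n(a)\|_m$.

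Set $q_n=1$ at $t=0$, so that each $q_n$ has continuous paths on $\bR_+\times\bR^d$. By (b), \eqref{summable} and the Borel--Cantelli lemma, almost surely the restriction of $q_n$ to any bounded set is independent of $n$ for large $n$. The limit $q$ is adapted, and its paths are continuous on $\bR_+\times\bR^d$ and smooth on $\bS$. It has all moments by Fatou's lemma. Moreover,
\begin{equation}\label{coincide}
\bP(q=q_0\mbox{ on }A)\ge1-\e/2 .
\end{equation}
By (d) and induction, each $q_n(a)$, $a\in\bS$, has a density. Since $q(a)$ is almost surely equal to one of them, $q(a)$ has a density too.

\medskip
{\em Step 4. (Passage to the limit.)} Put $u=S(q)$. The moment bounds and Step 3 show that $\Gamma_S(q_n)\to\Gamma_S(q)$ in $L^2(\Omega)$, uniformly on bounded sets. The other terms of \eqref{pair} are $O(\tau_n)$ in $L^2(\Omega)$, by \eqref{bracket}. Therefore
$$(u_n,w_n)\to(u,\sigma(u))\quad\mbox{in }L^2(\Omega),\mbox{ uniformly on bounded sets.}$$
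By \eqref{basic}, $G_aw_n\to G_a\sigma(u)$ in $L^2(\Omega;\cH)$ for each $a\in\bS$. Also $\delta(G_aw_n)=u_n(a)-1\to u(a)-1$ in $L^2(\Omega)$. Since $\delta$ is closed, $G_a\sigma(u)$ is Skorohod integrable and $u(a)=1+\delta(G_a\sigma(u))$.

Thus $u$ is an adapted solution with continuous paths and all moments. By \eqref{coincide} and the choice of $q^*$, $q_0$ and $S$, we have $\sup_A|u-Y|\le\e$ with probability at least $1-\e$. If $S$ is the identity, then $u=q$ has property (a). In the other case $u(a)=S(q(a))$ is almost surely rational, because $q(a)$ has a density. This is property (b). \qed

\medskip
\noindent{\bf Proof of Theorem \ref{main1}.} Suppose that $\sigma$ is not affine. Apply Theorem \ref{main2} with $Y=1+t$ and with $Y=1-t$, taking $A=\{(1,0)\}$ and $\e=1/4$. We get two adapted solutions with all moments, for which the laws of $u(1,0)$ differ.

Suppose now that $\sigma(r)=mr+m_0$. If $m=0$, the solution is a Wiener integral. Otherwise, we use the result of \cite{BS17}: under Dalang's condition, the equation with $\sigma(r)=r$ has a solution, given by its chaos expansion, which is adapted and has all moments. Let $U$ be this solution for the noise $mW$. Then $(1+m_0/m)U-m_0/m$ solves \eqref{wave}. The difference $X$ of two solutions satisfies $X=m\cK X$. Hence $J_0X=0$ and $J_{n+1}X=m\cK J_nX$ for all $n$, so $X=0$. \qed

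\appendix

\section{Approximation by simple fields}\label{app-approx}

This appendix contains the proof of Lemma \ref{approx}.

Cover the support of $X$ by finitely many small balls contained in $O$, and take a smooth partition of unity $(\chi_l)$ subordinate to them. Choose $a_l=(t_l,x_l)\in\bS$ close to the $l$-th ball, with $t_l$ smaller than all the times in this ball. In cases (a), (b) and (d), uniform continuity shows that $\sum_l\chi_l(a)X(a_l)$ tends to $X$ in the required sense as the balls shrink.

It remains to approximate each $\cF_{t_l}$-measurable variable $X(a_l)$ by linear combinations of the variables $e^{\ii W(k)}$, $k\in\cD_{t_l}$. The power series of $\lambda\mapsto e^{\ii\lambda W(k)}$ converges in $\cG$. So the closed span of these variables in $\cG$ contains all the powers $W(k)^n$, and hence, by polarization, all polynomials in $\{W(k);k\in\cD_{t_l}\}$. These polynomials are dense among the $\cF_{t_l}$-measurable variables in $\cG$, in $L^p$ and in probability.

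In case (c), $X$ is a continuous function of $a$ and of finitely many bounded real simple fields, on a neighborhood of its support. Approximate this function uniformly by a polynomial, using the Stone--Weierstrass theorem. Then multiply by a smooth cutoff supported in $O$ and equal to $1$ on the support of $X$. In all cases we may take real parts if $X$ is real. \qed

\section{An estimate for the Ornstein--Uhlenbeck semigroup}\label{app-OU}

The following standard estimate was used in Lemma \ref{L-lemma}. We recall its short proof.

\begin{lemma}\label{OU}
Let $p\ge2$, $0<r\le1$ and $g\in L^p(\Omega;\cH)$. Then $P_rg$ is Skorohod integrable and $\|\delta(P_rg)\|_p\le C_p\,r^{-1/2}\|g\|_{L^p(\Omega;\cH)}$.
\end{lemma}

\begin{proof}
By density and the closedness of $\delta$, we may assume that $g=\sum_lF_lh_l$, a finite sum with smooth $F_l$. Let $W'$ be an independent copy of $W$, let $\E'$ be the expectation in $W'$, and put $\lambda=\sqrt{1-e^{-2r}}$. The noises $W_1=e^{-r}W+\lambda W'$ and $W_2=\lambda W-e^{-r}W'$ are independent copies of $W$. Mehler's formula and an integration by parts in $W'$ give
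$$\delta(P_rg)=\sum_l\big(W(h_l)P_rF_l-\langle DP_rF_l,h_l\rangle_\cH\big)=\frac1\lambda\,\E'\sum_lF_l(W_1)W_2(h_l).$$
Given $W_1$, the last sum is a centered Gaussian variable whose second absolute moment is $\|g(W_1)\|_\cH^2$. The claim follows from Jensen's inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{alberti91} Alberti, G. (1991). A Lusin type theorem for gradients. {\em J. Funct. Anal.} {\bf 100}, 110--118.

\bibitem{balan12} Balan, R. M. (2012). The stochastic wave equation with multiplicative fractional noise: a Malliavin calculus approach. {\em Potential Anal.} {\bf 36}, 1--34.

\bibitem{BCW} Balan, R. M., Chen, L. and Wang, J. (2026). Exact super-exponential moment growth for the one-dimensional hyperbolic Anderson model: Skorohod regime. Preprint, arXiv:2611.37647.

\bibitem{BNQZ} Balan, R. M., Nualart, D., Quer-Sardanyons, L. and Zheng, G. (2022). The hyperbolic Anderson model: moment estimates of the Malliavin derivatives and applications. {\em Stoch. Partial Differ. Equ. Anal. Comput.} {\bf 10}, 757--827.

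\bibitem{BQS} Balan, R. M., Quer-Sardanyons, L. and Song, J. (2019). Existence of density for the stochastic wave equation with space-time homogeneous Gaussian noise. {\em Electron. J. Probab.} {\bf 24}. arXiv:1805.06936.

\bibitem{BS17} Balan, R. M. and Song, J. (2017). Hyperbolic Anderson model with space-time homogeneous Gaussian noise. {\em ALEA Lat. Am. J. Probab. Math. Stat.} {\bf 14}, 799--849.

\bibitem{BFH20} Breit, D., Feireisl, E. and Hofmanov\'a, M. (2020). On solvability and ill-posedness of the compressible Euler system subject to stochastic forces. {\em Anal. PDE} {\bf 13}, 371--402.

\bibitem{CN88} Carmona, R. and Nualart, D. (1988). Random non-linear wave equations: smoothness of the solutions. {\em Probab. Theory Related Fields} {\bf 79}, 469--508.

\bibitem{dalang99} Dalang, R. C. (1999). Extending the martingale measure stochastic integral with applications to spatially homogeneous s.p.d.e.'s. {\em Electron. J. Probab.} {\bf 4}, no. 6.

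\bibitem{DS09} De Lellis, C. and Sz\'ekelyhidi, L. (2009). The Euler equations as a differential inclusion. {\em Ann. of Math.} {\bf 170}, 1417--1436.

\bibitem{gromov86} Gromov, M. (1986). {\em Partial Differential Relations}. Springer.

\bibitem{HZZ24} Hofmanov\'a, M., Zhu, R. and Zhu, X. (2024). Nonuniqueness in law of stochastic 3D Navier--Stokes equations. {\em J. Eur. Math. Soc.} {\bf 26}, 163--260.

\bibitem{hu18} Hu, Y. (2018). It\^o type stochastic differential equations driven by fractional Brownian motions of Hurst parameter $H>1/2$. {\em Stochastics} {\bf 90}, 720--761.

\bibitem{JM09} Jien, Y.-J. and Ma, J. (2009). Stochastic differential equations driven by fractional Brownian motions. {\em Bernoulli} {\bf 15}, 846--870.

\bibitem{MS99} Millet, A. and Sanz-Sol\'e, M. (1999). A stochastic wave equation in two space dimension: smoothness of the law. {\em Ann. Probab.} {\bf 27}, 803--844.

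\bibitem{nash54} Nash, J. (1954). $C^1$ isometric imbeddings. {\em Ann. of Math.} {\bf 60}, 383--396.

\bibitem{nishida77} Nishida, T. (1977). A note on a theorem of Nirenberg. {\em J. Differential Geom.} {\bf 12}, 629--633.

\bibitem{NT06} Nourdin, I. and Tudor, C. A. (2005). Remarks on some linear fractional stochastic equations. arXiv:math/0511383.

\bibitem{nualart06} Nualart, D. (2006). {\em The Malliavin Calculus and Related Topics}. Second edition. Springer.

\bibitem{NQ07} Nualart, D. and Quer-Sardanyons, L. (2007). Existence and smoothness of the density for spatially homogeneous SPDEs. {\em Potential Anal.} {\bf 27}, 281--299.

\bibitem{PT95} Potthoff, J. and Timpel, M. (1995). On a dual pair of spaces of smooth and generalized random variables. {\em Potential Anal.} {\bf 4}, 637--654.

\bibitem{QS04} Quer-Sardanyons, L. and Sanz-Sol\'e, M. (2004). Absolute continuity of the law of the solution to the 3-dimensional stochastic wave equation. {\em J. Funct. Anal.} {\bf 206}, 1--32.

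\bibitem{QT07} Quer-Sardanyons, L. and Tindel, S. (2007). The 1-d stochastic wave equation driven by a fractional Brownian sheet. {\em Stochastic Process. Appl.} {\bf 117}, 1448--1472.

\bibitem{SW12} Sz\'ekelyhidi, L. and Wiedemann, E. (2012). Young measures generated by ideal incompressible fluid flows. {\em Arch. Ration. Mech. Anal.} {\bf 206}, 333--366.

\bibitem{walsh86} Walsh, J. B. (1986). An introduction to stochastic partial differential equations. {\em Lecture Notes in Math.} {\bf 1180}, 265--439. Springer.

\bibitem{WXZ} Wang, X., Xia, P. and Zheng, G. (2026). Hyperbolic Anderson model with time-independent rough noise: solvability and exact asymptotics. Preprint, arXiv:2611.37469.

\end{thebibliography}
\end{document}
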